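# Extremal kernels and graphs for the giant component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest giant component that a sparse inhomogeneous random graph of average degree $a$ can have, answering a question of Hladký, Hng, and Limbach. For every $a$, the optimal kernels form a single fractional isomorphism class. They are regular when $a\ge a_*=1.836\ldots$, and bipartite with two different degrees when $a<a_*$. The same bound holds, up to $2\sqrt n$, for every $n$-vertex random graph with independent edges of total rate $an/2$.

We then treat percolation on arbitrary graphs. Among all graphs whose average degree is at most an integer $d\ge3$, the $d$-regular expanders of large girth asymptotically maximize the giant component whenever the retention probability is at least $\min\{3/d,8/9\}$. For large $d$, the sharp threshold for this statement is $(a_*+o(1))/d$.

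## 1 Introduction

### 1.1 Maximizing the giant component over kernels

The Erdős–Rényi graph $\mathbb G(n,\frac an)$ spreads its edges evenly and has no giant component for $a\le1$. Attaching the edges to a few hubs creates a giant component at every density, but it wastes edges when $a$ is large. We look for the best arrangement.

We first use the model of Bollobás, Janson, and Riordan [5]. A *kernel* is a symmetric integrable function $W:X^2\to[0,\infty)$ on an atomless standard probability space $(X,\mu)$. Write $\deg_W(x)=\int W(x,y)\,d\mu(y)$. In the graph $\mathbb G(n,\frac Wn)$, the vertices get independent types $x_i$ with law $\mu$. Each edge $ij$ is then present independently with probability $\min\{1,W(x_i,x_j)/n\}$.

The local limit of this graph is the branching process $\mathfrak X_W$. The type of its root has law $\mu$, and the children of a particle of type $x$ form a Poisson process of intensity $W(x,y)\,d\mu(y)$. Let $\gamma(W)$ be its survival probability, and write $\gamma(a)$ when $W\equiv a$. We denote the order of a largest component of a graph by $L_1$.

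**Fact 1.1** ([5]). *If $W$ is connected (irreducible), then $L_1(\mathbb G(n,\frac Wn))/n\to\gamma(W)$ in probability.*

Hladký, Hng, and Limbach [8] proved that, for kernels of bounded degree, the law of the unlabeled tree $\mathfrak X_W$ determines $W$ exactly up to fractional isomorphism in the sense of Grebík and Rocha [6]. They asked for the supremum of $\gamma(W)$ over bounded kernels with $\|W\|_1=a$ [8, Question 7.1].

Two kinds of kernels appear in the answer. A kernel is *$a$-regular* if almost all its degrees equal $a$. For $d_1\ne d_2$, it is *$(d_1,d_2)$-biregular* if there is a partition $X=X_1\sqcup X_2$ such that, almost everywhere, $W=0$ on $X_i^2$ and $\deg_W=d_i$ on $X_i$. Each of these two conditions defines one fractional isomorphism class, and each class contains a connected step function.

Put $h(s)=-\log(1-s)$ and
$$F(a)=\max\left\{\frac{st\,(h(s)+h(t))}{s\,h(s)+t\,h(t)}\ :\ 0<t\le s<1,\quad \frac{2h(s)h(t)}{s\,h(s)+t\,h(t)}=a\right\}.\tag{1}$$
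Let $c_*=0.4668\ldots$ be the unique positive solution of $3+2c=e^{2c(1+c)}$, and let
$$a_*=c_*(3+2c_*)=1.836\ldots$$

**Theorem 1.2.** *Suppose that $W$ is a kernel with $\|W\|_1=a>0$. Then $\gamma(W)\le F(a)$. The maximum in (1) is attained at exactly one pair $(s,t)$, and the following hold.*

1. *If $a\ge a_*$, then $s=t$, and $\gamma(W)=F(a)$ if and only if $W$ is $a$-regular.*
2. *If $a<a_*$, then $t<s$, and $\gamma(W)=F(a)$ if and only if $W$ is $(h(s)/t,\ h(t)/s)$-biregular.*

Thus the Erdős–Rényi graph is optimal precisely when $a\ge a_*$. As a numerical illustration, $\gamma(1)=0$ while $F(1)\approx0.44$. The optimum at $a=1$ makes about $6.5\%$ of the vertices into hubs of degree about $7.7$.

The bound requires no limit object.

**Theorem 1.3.** *Let $\mathbb G$ be a random graph on $n$ vertices in which each edge $e$ is present independently with probability $1-e^{-r_e}$. If $\sum_e r_e\le an/2$, then $\mathbf E[L_1(\mathbb G)]\le F(a)n+2\sqrt n$.*

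### 1.2 Percolation on graphs with a given number of edges

For a graph $G$ and $p\in(0,1)$, let $G_p$ be obtained by keeping each edge independently with probability $p$. Let $\theta_d(p)$ be the probability that the root of the $d$-regular tree lies in an infinite cluster.

If $G$ has *maximum* degree $d$, comparison with this tree gives $\mathbf E[L_1(G_p)]\le(\theta_d(p)+o(1))n$. Krivelevich, Lubetzky, and Sudakov [10] showed that $d$-regular expanders with girth tending to infinity attain this bound.

With only the *average* degree bounded, the inequality can fail. For example, a star has a giant component for every $p$. Our second main result gives a range in which it remains true.

**Theorem 1.4.** *For every $\delta>0$ there is $d_0$ with the following property. Suppose that $d\ge3$ is an integer, $p\in(0,1)$, and either*

- *(a) $p\ge\min\{3/d,\,8/9\}$, or*
- *(b) $d\ge d_0$ and $p\ge(a_*+\delta)/d$.*

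*Then every graph $G$ with $n$ vertices and at most $dn/2$ edges satisfies*
$$\mathbf E[L_1(G_p)]\le\theta_d(p)\,n+2\sqrt n.\tag{2}$$
*Every sequence of such graphs with $\mathbf E[L_1(G_p)]=(\theta_d(p)-o(1))n$ converges locally to the $d$-regular tree.*

*On the other hand, if $d\ge d_0$ and $p\le(a_*-\delta)/d$, then for all large $n$ some such graph violates (2) by a term linear in $n$.*

#### 1.2.1 An application: all values of the parameters

Outside this range, Theorems 1.2 and 1.3 still determine the optimum up to the factor $h(p)/p$, which tends to $1$ as $p\to0$.

**Corollary 1.5.** *For real $d>0$ and $p\in(0,1)$, the maximum of $\mathbf E[L_1(G_p)]/n$ over graphs with $n$ vertices and at most $dn/2$ edges lies between $F(pd)-o(1)$ and $\frac{h(p)}pF(pd)+o(1)$.*

*Proof.* By (9) below, $F$ is continuous and $F(a)/a$ is nonincreasing. Hence Theorem 1.3, with rate $h(p)$ on each edge of $G$, gives the upper bound.

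For the lower bound, let $W$ be an extremal connected step kernel of norm $a<pd$. With high probability $\mathbb G(n,\frac W{pn})$ has fewer than $dn/2$ edges. Percolation turns it into $\mathbb G(n,\frac Wn)$. Apply Fact 1.1 and let $a\to pd$. ∎

### 1.3 Earlier work

The design of networks that withstand random failures has been studied extensively in physics. Valente, Sarkar, and Stone [14] optimized percolation thresholds over degree distributions. Peixoto and Bornholdt [13] numerically optimized an average of the giant component over block models, and found core–periphery structures.

Rigorous results on the giant component mostly concern one fixed kernel, from [5] to the recent fluctuation theorems of Ma and Sun [12]. The extremal result in [5, Corollary 3.18] concerns its growth rate just above criticality.

The closest predecessor of Theorem 1.3 that we know of is due to Lemonnier, Scaman, and Vayatis [11]. They bound $\mathbf E[L_1]$ in terms of the spectral radius of the matrix of rates, a quantity that the number of edges per vertex does not control. Our Lemma 4.1 combines their use of random seeds and correlation inequalities with the message passing equations of Karrer, Newman, and Zdeborová [9]. In passing from maximum to average degree, Theorem 1.4 is similar in spirit to the Moore bound of Alon, Hoory, and Linial [2].

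### 1.4 Organization of the paper

Section 2 contains preliminaries. In Section 3 we write $\gamma(W)$ as an integral over edges, optimize the integrand, and obtain Theorem 1.2. Section 4 develops the finite version and proves Theorem 1.3. Theorem 1.4 is proved in Section 5. Section 6 gives extensions and lists the cases that remain open.

## 2 Notation, preliminaries, and tools for the proof of Theorem 1.2

### 2.1 Survival probabilities

Write $T_Wf(x)=\int W(x,y)f(y)\,d\mu(y)$. Let $f_W(x)$ be the survival probability of $\mathfrak X_W$ started from type $x$, so that $\gamma(W)=\int f_W\,d\mu$.

**Fact 2.1** ([5, Theorem 6.1]). *The function $f_W$ is the largest solution of $f=1-\exp(-T_Wf)$.*

Since degrees are finite almost everywhere, $f_W<1$ almost everywhere.

### 2.2 An integral formula

Let $\rho(w)=\big(\pi^2+\log^2\frac w{1-w}\big)^{-1}$ for $0<w<1$. The following is a form of Schröder's formula for the Gregory coefficients; see [4].

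**Fact 2.2.** *We have $\int_0^1\rho=\frac1{12}$, and for $u>1$,*
$$\frac1{h(1/u)}=u-\frac12-\int_0^1\frac{\rho(w)}{u-w}\,dw.$$

It can also be checked by applying Cauchy's formula to $1/\log\frac u{u-1}$ on $\mathbb C\setminus[0,1]$. It implies that $s/h(s)$ is concave on $(0,1)$ and that
$$\frac1{h(s)}\le\frac1s-\frac12-\frac s{12}.\tag{3}$$

### 2.3 The edge function

For $\beta\in(0,1)$ and $H>0$, define
$$g(H)=g_\beta(H)=\frac{1-\beta-e^{-H}}H,\qquad g(\infty)=0.$$
Then $g\le1$, and
$$g+Hg'=e^{-H},\qquad H^2g'=(1+H)e^{-H}-(1-\beta).\tag{4}$$
So $g$ increases up to a point $H_\beta$ and then decreases to $0$, and $g(H_\beta)=e^{-H_\beta}$. We write $g_+=\max\{g,0\}$.

For $s,t\in(0,1]$, with $h(1)=\infty$, put
$$\Gamma(s,t)=\frac{st}{h(s)}+\frac{st}{h(t)},\qquad N(s,t)=\frac t{h(s)}+\frac s{h(t)},$$
$$\Lambda_\beta(s,t)=\Gamma(s,t)-\beta N(s,t)=t\,g(h(s))+s\,g(h(t)).$$
In this notation, (1) maximizes $\Gamma/N$ subject to $2/N=a$. The parameter $\beta$ is a Lagrange multiplier for this constraint.

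## 3 Proof of Theorem 1.2

### 3.1 Distributing the giant component over edges

**Lemma 3.1.** *Let $f=f_W$ and $X_+=\{f>0\}$. For every $\beta\in(0,1)$,*
$$\gamma(W)=\beta\mu(X_+)+\frac12\int_{X_+^2}W(x,y)\,\Lambda_\beta(f(x),f(y))\,d\mu^2.$$

*Proof.* By Fact 2.1, almost everywhere on $X_+$ we have $f-\beta=g(h(f))\,h(f)=g(h(f))\,T_Wf$. Integrate and use the symmetry of $W$. Fubini's theorem applies because the integral of the absolute value equals $\int_{X_+}|f-\beta|$. ∎

### 3.2 Finding the extremal kernels

The main step is the following proposition, proved in Section 3.3.

**Proposition 3.2.** *For each $\beta\in(0,1)$, the function $\Lambda_\beta$ attains its maximum $M(\beta)>0$ at exactly one point $(s_\beta,t_\beta)$ with $t_\beta\le s_\beta$. This point lies in $(0,1)^2$ and depends continuously on $\beta$.*

*A point $(s,s)$ with $\beta<s<1$ is the maximizer if and only if it is a critical point and $\frac{d^2}{d\delta^2}\Lambda_\beta(s+\delta,s-\delta)\le0$ at $\delta=0$.*

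The last condition produces the constant $a_*$.

**Lemma 3.3.** *Let $a>1$, $s=\gamma(a)$, $H=h(s)=as$, and $c=a(1-s)$. Then $(s,s)$ is a critical point of $\Lambda_\beta$ if and only if*
$$1-\beta=e^{-H}\Big(1+\frac H{1-c}\Big).\tag{5}$$
*In that case, the second derivative in direction $(1,1)$ is negative, and the second derivative in direction $(1,-1)$ has the sign of $a_*-a$. If $a\ge a_*$, then (5) defines a number $\beta\in(0,s)$.*

*Proof.* Note that $c=H/(e^H-1)<1$ and $a=H+c$. Put $k=g\circ h$, so that $k'=g'e^H$ and $k''=(g''+g')e^{2H}$.

The point is critical exactly when $k+sk'=0$, that is, $cg=-Hg'$. By (4), this is equivalent to $g(H)=e^{-H}/(1-c)$, which is (5). In that case $g>0$, so $\beta<s$, and $g'<0$.

On the diagonal, $\Lambda_\beta(s,s)=2(s-\beta)\cdot s/h(s)$. The logarithm of this function has negative second derivative on $(\beta,1)$. This settles the direction $(1,1)$.

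Differentiating (4) gives $Hg''=-e^{-H}-2g'$. At a critical point we therefore have $g''+g'=(1/c-2/H)g'$. The second derivative in direction $(1,-1)$ equals
$$2(sk''-2k')=\frac{2g'e^H}{c^2}\,(H-2c-2c^2).\tag{6}$$
As $a$ grows from $1$ to $\infty$, the number $H$ increases from $0$ to $\infty$ and $c$ decreases. So the last factor in (6) changes sign exactly once, from negative to positive. At its zero, $e^{2c(1+c)}=e^H=1+H/c=3+2c$. There $c=c_*$ and $a=H+c=a_*$.

Finally, (5) can be rewritten as
$$\beta=He^{-H}\Big(\frac1c-\frac1{1-c}\Big).\tag{7}$$
For $a\ge a_*$ this is positive, since $c\le c_*<1/2$. ∎

**Lemma 3.4.** *For each $a>0$ there is $\beta\in(0,1)$ with $2/N(s_\beta,t_\beta)=a$, and such that $s_\beta=t_\beta$ if and only if $a\ge a_*$.*

*Proof.* For $a\ge a_*$, take $\beta$ from (5) and apply Proposition 3.2.

Next let $\beta\to0$. Then $\Gamma(s_\beta,t_\beta)\ge M(\beta)\ge\Lambda_\beta(1,\sqrt\beta)\to1$. By (3),
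$$\Gamma(s,t)\le1-(1-s)(1-t)-\tfrac1{12}st(s+t).$$
Hence $s_\beta\to1$ and $t_\beta\to0$, so $N(s_\beta,t_\beta)\to\infty$. By continuity, $2/N(s_\beta,t_\beta)$ takes every value in $(0,a_*)$.

If the maximizer is a diagonal point $(s,s)$, then $s=\gamma(a)$ for $a=2/N(s,s)>1$. Lemma 3.3 then forces $a\ge a_*$. ∎

*Proof of Theorem 1.2.* Whenever $2/N(s,t)=a$, we have for every $\beta$ that
$$\Gamma(s,t)/N(s,t)=\beta+\tfrac a2\Lambda_\beta(s,t).\tag{8}$$
Take $\beta$ from Lemma 3.4. By (8), the pair $(s,t)=(s_\beta,t_\beta)$ is the unique maximizer in (1), and
$$F(a)=\beta+\tfrac a2M(\beta)=\min_{0<\beta'<1}\big(\beta'+\tfrac a2M(\beta')\big).\tag{9}$$
Lemma 3.1 now gives $\gamma(W)\le F(a)$.

Suppose that equality holds. Then $f=f_W$ is positive almost everywhere, so almost all degrees are positive. Moreover, $\{f(x),f(y)\}=\{s,t\}$ for almost every pair with $W(x,y)>0$. Hence $f$ takes only the values $s$ and $t$. The equation $T_Wf=h(f)$ shows that the degree is $h(s)/t$ on $\{f=s\}$ and $h(t)/s$ on $\{f=t\}$. Thus $W$ is regular if $s=t$, and biregular otherwise.

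Conversely, every such kernel has norm $2/N(s,t)=a$. The function with values $s$ and $t$ on the respective parts (or the constant $s$, if $s=t$) solves the equation in Fact 2.1. Its integral is $\Gamma/N=F(a)$. Hence $\gamma(W)\ge F(a)$. ∎

### 3.3 Proof of Proposition 3.2

Write $\Lambda=\Lambda_\beta$. It is positive at $(s,s)$ for $\beta<s<1$. If $t\le\beta$, then $\Lambda(s,t)\le t$. So the maximum is attained, and every maximizer lies in $[\min\{\beta,M(\beta)\},1]^2$.

No maximizer has $s=1$. Indeed,
$$\Lambda(s,t)-\Lambda(1,t)=\frac{t(s-\beta)}{h(s)}-(1-s)\,g(h(t))$$
is positive for $s<1$ close to $1$. Once uniqueness is proved, continuity in $\beta$ follows by compactness.

We change variables to $u=1/s$, $v=1/t$, and then to
$$S=u+v,\qquad P=uv,\qquad S>2,\quad S-1<P\le S^2/4.$$
Points that differ by exchanging $s$ and $t$ are now identified. For $0<w<1$, put
$$J=S-2w,\qquad D=(u-w)(v-w)=P-wS+w^2,\qquad \omega=(1-\beta w)\rho(w).$$
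All integrals below are over $w\in(0,1)$. We have $\Lambda=\Phi/P$, where by Fact 2.2,
$$\Phi=\frac{1-\beta u}{h(1/u)}+\frac{1-\beta v}{h(1/v)}=-\beta(S^2-2P)+\Big(1+\frac\beta2\Big)S-1+\frac\beta6-\int\frac{\omega J}D.$$
The right-hand side is smooth for all $S>2$ and $P>S-1$. Its derivatives are
$$\Phi_S=1+\frac\beta2-2\beta S-\int\omega\Big(\frac1D+\frac{wJ}{D^2}\Big),\qquad \Phi_P=2\beta+\int\frac{\omega J}{D^2}.$$
In particular, $\Phi$ is strictly concave in $P$, and $\Phi_P\to\infty$ as $P\downarrow S-1$.

**Claim 3.2.A.** *Suppose that $\Phi_S=0$ and $\Phi=P\Phi_P$ at a point with $P\le S^2/4$. Then $S<1/\beta$, and the Hessian of $\Phi$ at this point is negative definite.*

*Proof.* The equation $\Phi_S=0$ gives $2\beta S<1+\beta/2$, so $S<1/\beta$. Since $12\int\omega=1-\beta/2$, the same equation can be written as
$$\beta(2S-1)=\int\omega\Big(12-\frac1D-\frac{wJ}{D^2}\Big).\tag{10}$$

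Put $C=(S-1)^2-\frac13$. We expand $\Phi-P\Phi_P-(S-1)\Phi_S=0$ and use $\partial_wD=-J$. This gives
$$\beta C=\int\frac{\omega J}D+\int\omega\ \partial_w\frac{w(1-w)}D.$$
After integration by parts, the last term becomes
$$\beta\int\frac{\rho\,w(1-w)}D+\int\big(-\rho'\,w(1-w)\big)\frac{1-\beta w}D.$$
The function $-\rho'\,w(1-w)$ is bounded, antisymmetric about $1/2$, and positive on $(1/2,1)$. The function $(1-\beta w)/D$ is increasing, because $\beta u<1$. So both integrals are nonnegative, and
$$\beta C\ge\int\frac{\omega J}D.\tag{11}$$

Now take a direction $(\xi,\zeta)$ in the $(S,P)$-plane, and put $y=\zeta-w\xi$. The second derivative of $J/D$ in this direction is
$$\frac{2Jy^2}{D^3}-\frac{2\xi y}{D^2}\ \ge\ -\frac{\xi^2}{2JD}.$$
Hence the second derivative of $\Phi$ is at most $(K-4\beta)\xi^2/2$, where $K=\int\omega/(JD)$. It is negative when $\xi=0\ne\zeta$. So it remains to prove that $K<4\beta$.

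Let $\eta\ge0$ and $\kappa=(4+\eta(2S-1))/C$. Multiply (11) by $\kappa$ and subtract $\eta$ times (10). We obtain
$$4\beta-K\ge\int\frac\omega D\Big(\kappa J-\frac1J+\eta\Big(1+\frac{wJ}D-12D\Big)\Big).$$
Since $D\le J^2/4$ and $2w=S-J$, the expression in the outer parentheses is at least
$$\Pi(J)=\kappa J-3\eta J^2-\eta+\frac{2\eta S-1}J.$$
Put $m=S-2$, so that $m<J<S$ and $C=m^2+2m+\frac23$. We choose $\eta$ so that $\Pi>0$ on $(m,S)$.

- If $m\ge1$, take $\eta=0$. Then $\Pi=4J/C-1/J>0$, because $4m^2>C$.
- If $m\le\frac25$, take $\eta=1/S$. Then $\kappa\ge11/(2C)>3$, and $\Pi=J(\kappa-3J/S)+1/J-1/S>0$.
- If $\frac25\le m\le1$, take $\eta=1/(3S)$. Then $\Pi$ is concave, so it suffices to check the endpoints. We have $\kappa\ge9/(2C)\ge27/22$, which gives $\Pi(S)=(\kappa-1)S-2/(3S)>0$. Also
$$\Pi(m)\ge\frac{9/2}{m+2+2/(3m)}-\Big(\frac{3m^2+1}{3m+6}+\frac1{3m}\Big).$$
The first denominator and the subtracted expression are convex in $m$. Evaluating them at $m=\frac25$ and $m=1$ gives $\Pi(m)>1.1-1.04>0$. ∎

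Call a point of $(0,1)^2$ *stationary* if it is a critical point of $\Lambda(s,t)$, has $\Lambda>0$, and maximizes $\Lambda$ among points with the same $S$. Every global maximizer is stationary.

**Claim 3.2.B.** *Every stationary point has $S<2/\beta$ and is a strict local maximum of $\Lambda$.*

*Proof.* Let $\lambda>0$ be the value of $\Lambda$ at the point.

Suppose first that $\partial_P(\Phi/P)=0$ there. The derivative of $\Lambda$ along $(u+\delta,v+\delta)$ vanishes, so $\Phi_S=0$ too. Then $\Phi-\lambda P$ has value and gradient zero at the point. By Claim 3.2.A, we have $S<1/\beta$, and $\Phi-\lambda P$ is negative in a punctured neighborhood.

Otherwise, stationarity forces $P=S^2/4$ and $\partial_P(\Phi/P)>0$. So $s=t>\beta$, and $S<2/\beta$. Each nearby point off the diagonal has a smaller value than the diagonal point with the same $S$. Along the diagonal, $\Lambda$ is strictly log-concave, as seen in the proof of Lemma 3.3. The claim follows. ∎

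For $S\in(2,2/\beta)$, let $\ell(S)$ be the maximum of $\Lambda$ subject to $u+v=S$. It is positive, as the diagonal point shows. Since $\Phi-\ell(S)P$ is strictly concave in $P$, the maximizer is unique, and hence continuous in $S$. It has $P>S-1$, because $\Phi_P\to\infty$ at that endpoint.

Parametrize the constraint by $u=1+z(S-2)$ with $z\in[0,\frac12]$. At the maximizer, the derivative in $z$ vanishes; for $z=\frac12$ this holds by symmetry. By the envelope theorem, $\ell$ is differentiable, and $\ell'(S)=0$ exactly when the maximizer is stationary.

By Claim 3.2.B, every critical point of $\ell$ is a strict local maximum. Two such points would have a local minimum between them. So there is only one stationary point, and it is the global maximizer.

Finally, let $(s,s)$ be a critical point with $\beta<s<1$. By concavity in $P$, it is stationary if and only if $\partial_P(\Phi/P)\ge0$. Along $(u+\delta,u-\delta)$ we have $P=u^2-\delta^2$. So the condition says that the second derivative of $\Lambda$ along this curve is nonpositive. At a critical point, this sign depends only on the tangent direction, which is $(1,-1)$ in the $(s,t)$-plane. ∎

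## 4 Tools for finite graphs and proof of Theorem 1.3

The next lemma replaces Fact 2.1. As explained in Section 1.3, its ideas come from [9, 11].

**Lemma 4.1.** *Let $G$ be a finite graph in which each edge $e$ is kept independently with probability $p_e<1$, and let $\varepsilon>0$. Suppose that numbers $x_{u\to v}\in[0,1)$, indexed by oriented edges, and numbers $H_u$ satisfy*
$$h(x_{u\to v})\ge\varepsilon+\sum_{w\sim u,\ w\ne v}h(p_{wu}x_{w\to u}),\qquad H_u\ge\varepsilon+\sum_{w\sim u}h(p_{wu}x_{w\to u}).\tag{12}$$
*Then $\mathbf E[L_1]\le\sum_u(1-e^{-H_u})+1/\varepsilon$.*

*Proof.* Color each vertex green independently with probability $1-e^{-\varepsilon}$. For $u\in U\subset V(G)$, let $z(U,u)$ be the probability that the component of $u$ in the random graph induced on $U$ has no green vertex.

This happens exactly when $u$ is not green and, for each neighbor $w\in U$, either $uw$ is absent or $w$ reaches no green vertex within $U\setminus\{u\}$. These events are decreasing. Harris' inequality [7] gives
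$$z(U,u)\ge e^{-\varepsilon}\prod_{w\in U,\ w\sim u}\Big(1-p_{wu}\big(1-z(U\setminus\{u\},w)\big)\Big).$$
By induction on $|U|$, we get $z(U,u)\ge1-x_{u\to v}$ whenever $v\notin U$ is a neighbor of $u$. One more application gives $z(V(G),u)\ge e^{-H_u}$.

So the expected number of vertices connected to a green vertex is at most $\sum_u(1-e^{-H_u})$. It is also at least $\mathbf E[L_1(1-e^{-\varepsilon L_1})]\ge\mathbf E[L_1]-1/\varepsilon$. ∎

*Proof of Theorem 1.3.* Put $\varepsilon=n^{-1/2}$. By monotone iteration, the equations $h(f_u)=\varepsilon+\sum_wr_{uw}f_w$ have a solution $f\in(0,1)^n$. Convexity of $h$ gives $h(p_ef_w)\le f_wh(p_e)=r_ef_w$. So (12) holds with $x_{u\to v}=f_u$ and $H_u=h(f_u)$.

With $\beta$ as in (9),
$$\sum_u(f_u-\beta)=\sum_uH_u\,g(H_u)\le\varepsilon n+\sum_{\{u,v\}}r_{uv}\Lambda_\beta(f_u,f_v)\le\varepsilon n+\frac{an}2M(\beta).$$
Now apply Lemma 4.1. ∎

## 5 Proof of Theorem 1.4

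Assume that $p(d-1)>1$. Let $s_0\in(0,1)$ be the solution of $h(s_0)=(d-1)h(ps_0)$. Put $A_0=h(ps_0)$ and $H_0=dA_0$. Then $\theta:=\theta_d(p)=1-e^{-H_0}$.

The counterpart of $\Lambda_\beta$ is
$$\Lambda_{\beta,p}(s,t)=h(pt)\,g\big(h(s)+h(pt)\big)+h(ps)\,g\big(h(t)+h(ps)\big),\qquad s,t\in(0,1].$$
Its value at $(s_0,s_0)$ is $M_0=2A_0g(H_0)=2(\theta-\beta)/d$.

**Definition 5.1.** The pair $(d,p)$ is *tight* if there is $\beta\in(0,\theta)$ such that the supremum of $\Lambda_{\beta,p}$ outside each neighborhood of $(s_0,s_0)$ is less than $M_0$.

**Proposition 5.2.** *Under assumption (a) or (b) of Theorem 1.4, the pair $(d,p)$ is tight.*

We first deduce the theorem. The two cases of the proposition are proved in Sections 5.2 and 5.3.

### 5.1 From the edge inequality to the theorem

*The upper bound.* Put $\varepsilon=n^{-1/2}$. By monotone iteration, choose $x$ and $H$ with equality in (12). For each edge $uv$ we then have $H_u=h(x_{u\to v})+h(px_{v\to u})$. Therefore
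$$\sum_u(1-e^{-H_u}-\beta)=\sum_uH_u\,g(H_u)\le\varepsilon n+\sum_{uv\in E(G)}\Lambda_{\beta,p}(x_{u\to v},x_{v\to u}).$$
Lemma 4.1 gives
$$\mathbf E[L_1(G_p)]\le\theta n+2\sqrt n-M_0\Big(\frac{dn}2-e(G)\Big)-\sum_{uv\in E(G)}\big(M_0-\Lambda_{\beta,p}(x_{u\to v},x_{v\to u})\big).\tag{13}$$
By tightness, the subtracted terms are nonnegative. This proves (2).

*Degrees in an extremal sequence.* Suppose that $\mathbf E[L_1(G_p)]=(\theta-o(1))n$. By (13), we have $e(G)=dn/2-o(n)$, and all but $o(n)$ edges have both values of $x$ within $o(1)$ of $s_0$. Call these edges *good*.

A vertex $u$ on a good edge has $H_u=dA_0+o(1)$. Each good edge at $u$ contributes $A_0+o(1)$ to $H_u$, so $u$ lies on at most $d$ good edges. By counting edges, all but $o(n)$ vertices lie on exactly $d$ good edges and on no other edge. Since the good edges form a graph of bounded degree, for each fixed $K$ all but $o(n)$ vertices see only vertices of degree $d$ within distance $K$.

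*Short cycles in an extremal sequence.* Explore the cluster of such a vertex $v$ one edge at a time, using independent Bernoulli$(p)$ variables $\xi_1,\xi_2,\ldots$. After $j\le K$ steps, the number of unexamined edges at discovered vertices is at most
$$Y_j=d-j+(d-1)(\xi_1+\dots+\xi_j).$$
So the cluster has more than $K$ vertices with probability at most $\theta^{(K)}=\mathbf P[Y_j>0\text{ for all }j<K]$. We have $\theta^{(K)}\downarrow\theta$ as $K\to\infty$.

If $v$ lies on a $k$-cycle, begin by exploring along this cycle. When $\xi_1=\dots=\xi_k=1$, the $k$-th edge finds no new vertex. The bound then improves to $Y_j-(d-1)$ for $j\ge k$.

Consider the event that $\xi_1=\dots=\xi_k=1$, that $Y$ then descends directly to $1$, and that $Y$ stays positive forever. It has some probability $\delta_k>0$. On this event, the exploration ends within a number of steps that depends only on $k$ and $d$. So for large $K$, the bound for $v$ improves to $\theta^{(K)}-\delta_k$.

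If $n_k$ vertices lie on $k$-cycles, it follows that $\mathbf E[L_1(G_p)]\le\theta^{(K)}n-\delta_kn_k+o(n)$. Letting $K\to\infty$ gives $n_k=o(n)$. This proves local convergence to the tree.

*Sharpness.* As $d\to\infty$, we have $\theta_d(a/d)\to\gamma(a)$. The convergence is uniform on compact intervals, since the functions are monotone and the limit is continuous. By Theorem 1.2, the continuous function $F-\gamma$ is positive on $[1,a_*-\delta]$. For $a\le1$ we have $\theta_d(a/d)=0<F(a)$. Hence $\theta_d(p)<F(pd)$ for large $d$ and all $p\le(a_*-\delta)/d$. Corollary 1.5 completes the proof. ∎

### 5.2 Proof of Proposition 5.2 in case (a)

Put $\chi(s)=h(s)+h(ps)$. Define an increasing function $\alpha$ on $[0,\infty]$ by $\alpha(\chi(s))=h(ps)$, so that $\alpha(H_0)=A_0$. Write $\tau=\alpha'$. At $H=\chi(s)$, direct calculation gives
$$\tau=\frac{p(1-s)}{1+p-2ps}\in(0,\tfrac12),\qquad \frac{\tau(1-\tau)}{(1-2\tau)^2}=\frac{pe^{-H}}{(1-p)^2},\qquad \tau'=-\tau(1-\tau)(1-2\tau).\tag{14}$$
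In particular, $\alpha$ is concave.

Put $c=d\,\tau(H_0)$. Provided that $c<1$, choose $\beta$ by
$$1-\beta=e^{-H_0}\Big(1+\frac{H_0}{1-c}\Big).\tag{15}$$
Then $g_0:=g(H_0)=e^{-H_0}/(1-c)>0$, so $\beta<\theta$. By (4),
$$g'(H_0)/g_0=-c/H_0=-\tau(H_0)/A_0.\tag{16}$$

**Claim 5.2.A.** *In case (a), we have $H_0\ge2.8$ and $c\le0.3$.*

*Proof.* Let $q=1-ps_0$. This is the least nonnegative solution of $q=1-p+pq^{d-1}$, and $H_0=-d\log q$. Substituting $p=(1-q)/(1-q^{d-1})$ in (14) gives
$$\frac dc=1+\sum_{j=0}^{d-2}q^{-j}.\tag{17}$$
If $d=3$, then $q=(1-p)/p\le1/8$, and both bounds follow.

Let $d\ge4$ and $q'=1-2.8/d$. The inequality $h(x)\ge x/(1-x/2)$ gives $q'^{\,d-1}\le e^{-2.8}<1/15$. As $p\ge3/d$, we get $1-p+pq'^{\,d-1}\le q'$. Hence $q\le q'$, and $H_0\ge2.8$.

Insert $1/q\ge1+2.8/(d-2.8)$ in (17), and keep the binomial terms of degree at most two. This gives
$$\frac1c\ge1+\frac{(d-1)(d-2)}{d(d-2.8)}\Big(1.4+\frac{2.8^2}6\cdot\frac{d-3}{d-2.8}\Big).$$
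The fraction before the parentheses is at least $0.99$, because $0.01d^2-0.228d+2>0$. Also $(d-3)/(d-2.8)\ge5/6$. So $1/c>3.4$. ∎

Put $H_1=H_0-\log\frac32\ge2.39$. By Claim 5.2.A,
$$\tfrac32(1+H_1)\ge1+H_0/0.7,\qquad\text{so}\qquad(1+H_1)e^{-H_1}\ge1-\beta.$$
Thus $\beta>0$. By (4) and (16), we have $H_1\le H_\beta<H_0$.

Let $\sigma=H\tau/\alpha$. We claim that
$$\tau\le0.15\quad\text{and}\quad\sigma\le0.45\qquad\text{on }[H_1,\infty).\tag{18}$$
Since $|\tau'|\le\tau$, we have $\tau(H_1)\le\frac32\tau(H_0)\le0.45/d$. Concavity gives $H_1/\alpha(H_1)\le H_0/A_0=d$. So (18) holds at $H_1$. It persists because $\tau$ decreases and
$$(\log\sigma)'\le\frac1H-(1-\tau)(1-2\tau)\le\frac1{2.39}-0.595<0.$$

**Claim 5.2.B.** *There is an increasing concave function $k\ge\alpha^2$ on $[0,\infty]$ that equals $\alpha^2$ on $[H_1,\infty]$.*

*Proof.* By (14), the sign of $(\alpha^2)''$ is that of $\tau/\alpha-(1-\tau)(1-2\tau)$. This expression is decreasing. By (18), it is negative at $H_1$. So $\alpha^2$ is first convex and then concave, and $H_1$ lies in the concave part.

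The tangent at $H_1$ lies above the concave part. At $0$ it has the positive value $\alpha(H_1)^2(1-2\sigma(H_1))$, so it also lies above the convex part. Let $k$ follow this tangent on $[0,H_1]$. ∎

**Claim 5.2.C.** *The function $Z=k/A_0^2+g_+^2/g_0^2$ is strictly increasing up to $H_0$ and strictly decreasing afterwards, and $Z(H_0)=2$.*

*Proof.* Clearly $Z(H_0)=2$, and $Z$ is strictly increasing up to $H_\beta$. For $H>H_\beta$ we have
$$Z'=\frac{2\alpha\tau}{A_0^2}(1-R),\qquad\text{where}\quad R=\frac{A_0^2\,g\,|g'|}{g_0^2\,\alpha\tau}.$$
By (16), $R(H_0)=1$. So it suffices to show that $R$ is strictly increasing.

Put $x=e^{-H}/g(H)\in(0,1)$. From (4) and (14),
$$(\log R)'=\frac x{1-x}+(1-\tau)(1-2\tau)-\frac{3-x+\sigma}H.$$
Since $g\le e^{-H_\beta}\le e^{-H_1}$, we have $x\ge e^{H_1-H}$. Thus $H\ge2.39+\log(1/x)$. The middle identity in (14), together with (18), gives
$$\tau\le\frac{\tau(1-\tau)}{(1-2\tau)^2}\le\frac{0.15\cdot0.85}{0.49}\,e^{H_1-H}\le\frac x3.$$
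So $(1-\tau)(1-2\tau)\ge1-x$. Using also $x/(1-x)\ge x+x^2$, we obtain
$$H(\log R)'\ge2.39(1+x^2)+\big(x+\log(1/x)\big)-3.45.$$
We always have $x+\log(1/x)\ge1$, which makes the right-hand side positive for $x\ge1/2$. For $x\le1/2$ we have $x+\log(1/x)>1.19$, and it is positive again. ∎

Now let $s,t\in(0,1]$. Put $A=h(ps)$, $B=h(pt)$, $H=h(s)+B$, and $H'=h(t)+A$. The numbers $H$ and $H'$ lie between $\chi(s)$ and $\chi(t)$, and they have the same sum as these two. Since $k$ is concave and increasing,
$$A^2+B^2\le k(\chi(s))+k(\chi(t))\le k(H)+k(H').$$
By the AM–GM inequality,
$$\frac{\Lambda_{\beta,p}(s,t)}{A_0g_0}\le\frac12\Big(\frac{A^2+B^2}{A_0^2}+\frac{g_+(H)^2+g_+(H')^2}{g_0^2}\Big)\le\frac{Z(H)+Z(H')}2\le2.$$
This proves $\Lambda_{\beta,p}\le M_0$.

Suppose that $\Lambda_{\beta,p}\to M_0$ along a sequence. Then $H,H'\to H_0$ by Claim 5.2.C. Asymptotic equality in AM–GM then gives $A,B\to A_0$. Hence $s,t\to s_0$, and $(d,p)$ is tight. ∎

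### 5.3 Proof of Proposition 5.2 in case (b)

Suppose that no $d_0$ works. By case (a), there is a sequence of pairs $(d,p)$ that are not tight, with $d\to\infty$ and $pd\to a\in[a_*+\delta,3]$.

Let $s$ and $\beta$ be given by Lemma 3.3 for this $a$. By Proposition 3.2 and Lemma 3.3, the point $(s,s)$ is the unique maximizer of $\Lambda_\beta$, and the Hessian there is negative definite. Choose a closed disc $\mathcal U\subset(0,1)^2$ around $(s,s)$ on which the Hessian stays negative definite.

Along the sequence, $s_0\to s$ and $H_0\to h(s)$. By (14), $d\,\tau(H_0)\to a(1-s)$. So the numbers $\beta_p$ defined by (15) converge to $\beta$, and eventually lie in $(0,\theta)$.

On the diagonal, $\Lambda_{\beta_p,p}$ equals $2\alpha g$ evaluated at $\chi$. By (16) and symmetry, $(s_0,s_0)$ is a critical point. Moreover, $\Lambda_{\beta_p,p}/p\to\Lambda_\beta$ in $C^2(\mathcal U)$. So $\Lambda_{\beta_p,p}$ is eventually strictly concave on $\mathcal U$, with its maximum at $(s_0,s_0)$. Also $M_0/p\to M(\beta)$.

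To treat points outside $\mathcal U$, replace $g$ by $g_+$. This can only increase $\Lambda_{\beta_p,p}$. The function $g_+$ is jointly continuous in $\beta\in(0,1)$ and $H\in[0,\infty]$. Hence the modified functions, divided by $p$, converge uniformly on $(0,1]^2$ to
$$\Lambda^+(x,y)=y\,g_+(h(x))+x\,g_+(h(y)).$$
If $x,y\ge\beta$, then $\Lambda^+=\Lambda_\beta$. Otherwise $\Lambda^+\le\beta\max g\le\beta M(\beta)$, since $g(h(y))=\Lambda_\beta(1,y)$. So the supremum of $\Lambda^+$ outside $\mathcal U$ is less than $M(\beta)$.

It follows that the pairs in the sequence are eventually tight, a contradiction. ∎

## 6 Concluding remarks

### 6.1 Vertex failures and infinite graphs

The proof of (2) has two immediate variants under assumption (a) or (b).

First, suppose that vertices rather than edges are kept with probability $p$. After conditioning on $u$ being kept, the recursive inequality in Lemma 4.1 is unchanged. Hence $\mathbf E[L_1]\le p\,\theta_d(p)n+2\sqrt n$.

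Second, let $(G,o)$ be a unimodular random rooted graph [1] with $\mathbf E[\deg(o)]\le d$. Then $o$ lies in an infinite cluster with probability at most $\theta_d(p)$. To see this, take the least solution of (12) with equality. The induction in Lemma 4.1, applied to finite sets, bounds the probability by $\mathbf E[1-e^{-H_o}]$. The mass transport principle replaces the summation over edges in Section 5.1 and bounds this by $\theta_d(p)+\varepsilon$. Now let $\varepsilon\to0$. For comparison, the covering argument of Benjamini and Schramm [3] gives this bound for $d$-regular graphs.

### 6.2 Remaining cases

Theorem 1.2 covers every density, but Theorem 1.4 does not cover every pair $(d,p)$. For a fixed $d$, we do not know the exact set of $p$ for which the regular tree is optimal. We also do not know the exact optimum at a general non-integer average degree. Corollary 1.5 gives bounds in both cases.

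## A Summary of notation

| Symbol | Meaning |
|---|---|
| $\gamma(W)$, $f_W$ | survival probabilities of $\mathfrak X_W$, Sections 1.1 and 2.1 |
| $L_1$ | order of a largest component |
| $h(s)$ | $-\log(1-s)$ |
| $F(a)$, $a_*$ | extremal value and transition point, Section 1.1 |
| $\theta_d(p)$ | percolation probability of the $d$-regular tree |
| $g_\beta$, $H_\beta$ | auxiliary function and its maximizer, Section 2.3 |
| $\Lambda_\beta$, $M(\beta)$ | edge function for kernels and its maximum, Sections 2.3 and 3.2 |
| $\Lambda_{\beta,p}$ | edge function for percolation, Section 5 |
| $s_0$, $A_0$, $H_0$, $M_0$ | values on the $d$-regular tree, Section 5 |
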